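\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\DT}{{\cal DT}}
\newcommand{\conv}{\mathop{\rm conv}}
\newenvironment{stmt}[1]{\begin{quote}{\bf #1:} \em}{\end{quote}}
\newenvironment{pf}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Delaunay Triangulations with No Good Deletion Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $n$ points in general position in $\R^d$ whose Delaunay triangulation has $n^{O(\sqrt d)}$ simplices, while that of {\em every} proper subset containing a fixed fraction of the points has $n^{d/2-O(\sqrt d)}$. Thus any single deletion brings the triangulation close to the worst case. The order $\sqrt d$ is optimal. As a consequence, a triangulation of linear size $N$ may force every insertion order through $N^{\Omega(d)}$ simplices.

Good orders already fail to exist in low dimension. In $\R^5$, a convex hull with $O(n^{3/2})$ facets may force every order to create $\Omega(n^2)$ facets. In $\R^3$, a Delaunay triangulation of linear size may force every order to create $\Omega(n\log n)$ tetrahedra.
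\end{abstract}

\section{Introduction}

Devillers \cite{dev} showed how to delete a vertex from a Delaunay triangulation of any fixed dimension in $O(f\log f)$ time, where $f$ counts the simplices destroyed and created. What remains to be understood is $f$ itself.

In the plane some vertex always has constant $f$. A triangulation can therefore be dismantled, or built, with linearly many changes. Incremental algorithms and point location hierarchies \cite{kir,svk} rely on this. In higher dimensions the size of a triangulation varies widely, and one would like to construct it in time close to its actual size. For an algorithm that triangulates subsets of the input, this requires that suitable subsets have small triangulations too. We show that they need not, even if the dimension is fixed, the points are in general position, and the subsets are chosen with full knowledge of the answer.

\medskip
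{\bf Definitions and notation}

A set $S\subset\R^d$ of $n$ points is in general position if no $d+1$ points lie on a hyperplane and no $d+2$ on a sphere. Its Delaunay triangulation is $\DT(S)$, and $|\DT(S)|$ is the number of $d$-simplices. We put $D=\lceil d/2\rceil$, so that $|\DT(S)|=O(n^D)$. The convex hull $\conv S$ has at most $(d+1)|\DT(S)|$ facets.

An ordering of $S$ {\em creates} a simplex (or a facet) if it appears in the triangulation (or the hull) of some prefix. Insertion orders and deletion orders are reverses of each other. Constants may depend on $d$ and on the parameters $j$, $s$, $\delta$ below.

\medskip
{\bf Previous related work}

Avis, Bremner and Seidel \cite{abs} gave bad inputs for the usual insertion orders, by hiding a complicated polytope behind a few extra constraints. The closest result to ours is due to Bremner \cite{bre}. He found polytopes with $N$ facets for which removing any vertex leaves $\Omega(N^{d/\lceil\sqrt d\rceil-1})$ facets. These polytopes are highly degenerate. They do not settle the case of general position, where the number of facets bounds the size of the whole face lattice.

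That case does have output-sensitive algorithms. Seidel's shelling \cite{sei86} finds a hull with $N$ facets in $O(n^2+N\log n)$ time, and Chan, Snoeyink and Yap \cite{csy} need $O((n+N)\log^2N)$ time in $\R^4$. Miller and Sheehy \cite{ms} use Steiner points to obtain a Delaunay triangulation in $O(N\log n\log\Delta)$ time, where $\Delta$ is the spread. None of these proceeds through the triangulations of subsets of the input.

\medskip
{\bf Overview}

Sections~\ref{construction} and~\ref{analysis} prove the main result.

\begin{stmt}{Theorem 1}
Let $j\ge3$ be an integer with $3j<D$, and let $0<\delta<1$. There are arbitrarily large sets $S$ of $n$ points in general position in $\R^d$ such that $|\DT(S)|=O(n^{9j-3})$, while for every proper subset $T$ with $|T|\ge\delta n$ the number of facets of $\conv T$, and hence $|\DT(T)|$, is
$$\Omega\big(n^{(1-1/j)(D-3j)}\big).$$
\end{stmt}

For $j$ of order $\sqrt d$ the two exponents are $O(\sqrt d)$ and $d/2-O(\sqrt d)$. Since the theorem covers all large subsets, it applies equally to incremental construction, to merging the triangulations of two halves, and to hierarchies of samples. Taking $j=3$ and adding points gives the following.

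\begin{stmt}{Corollary}
For $d\ge91$ there are arbitrarily large sets of $N$ points in general position in $\R^d$, with $O(N)$ Delaunay simplices, such that in every order the hull of some prefix has $\Omega(N^{(D-9)/36})$ facets.
\end{stmt}

This removes the degeneracy from Bremner's theorem and raises its exponent from order $\sqrt d$ to the largest possible order, $d$. Section~\ref{upper} shows that the trade-off in Theorem~1 has the right form.

\begin{stmt}{Theorem 2}
Let $2\le s\le D$ be an integer. If $S$ is in general position and $|\DT(S)|=O(n^{s-1})$, then $|\DT(S\setminus\{p\})|=O(n^{(1-1/s)D})$ for at least half of the points $p$.
\end{stmt}

In particular the two terms $O(\sqrt d)$ cannot both be replaced by $o(\sqrt d)$. Section~\ref{low} treats low dimensions by different constructions.

\begin{stmt}{Theorem 3}
There are arbitrarily large sets of $n$ points in general position in $\R^5$ whose hull has $O(n^{3/2})$ facets, and for which every order creates $\Omega(n^2)$ facets.
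\end{stmt}

\begin{stmt}{Theorem 4}
There are arbitrarily large sets of $n$ points in general position in $\R^3$ with $O(n)$ Delaunay tetrahedra, for which every order creates $\Omega(n\log n)$ tetrahedra.
\end{stmt}

\section{The construction\label{construction}}

We first build a colored set in dimension about $6j$. Its empty spheres meet few colors, but each point is the only obstacle to a supporting hyperplane that meets all colors. We then bend each color slightly into the remaining dimensions. A face meeting few colors breaks into few simplices, and a face meeting many colors breaks into very many.

\subsection{Delaunay faces and perturbations}

A {\em test function} is a nonzero function $\varphi(x)=\alpha|x|^2+\beta\cdot x+c$ with $\alpha\ge0$. If it is nonnegative on a finite family $P$ of points, its zeros in $P$ form a {\em contact set}. In general position, the contact sets are the vertex sets of Delaunay faces. Those with $\alpha=0$ are the faces of the hull.

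Under the lifting $x\mapsto(x,|x|^2)$, contact sets become faces of a polytope. By the Upper Bound Theorem \cite{zie}, $n$ points in an $e$-dimensional flat thus have $O(n^{\lfloor(e+1)/2\rfloor})$ contact sets.

\begin{stmt}{Lemma 1}
Move the points of $P$ by sufficiently small amounts. (a) Every new contact set is contained in an old one. (b) An affinely independent contact set of a subfamily of $P$ remains a contact set of that subfamily, with the same $\alpha$.
\end{stmt}

\begin{pf}
There are finitely many subsets to consider. If one is a contact set for arbitrarily small motions, a limit of normalized test functions proves (a). For (b), add a small affine function to restore the zeros. The other values stay positive.
\end{pf}

\begin{stmt}{Lemma 2}
Let each point $p_i$ range over a nonempty open subset of a flat $F_i\subset\R^e$ of positive dimension. The points can be chosen so that every test function vanishes at no more than $e+1$ of those $p_i$ on whose flat it is not identically zero.
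\end{stmt}

\begin{pf}
Fix $e+2$ indices. Test functions up to scaling have $e+1$ parameters. The bad positions of these points therefore form a semialgebraic set of dimension at most $e+1+\sum(\dim F_i-1)<\sum\dim F_i$.
\end{pf}

\subsection{Windows and blockers}

Put $k=D-3j$ and $b=d-2k$, so that $b$ is $6j-1$ or $6j$. Fix a multiple $K$ of $(k+1)(2k+1)$ with $K\ge4k/\delta$. The {\em colors} are $1,\dots,K$. Let $m$ be large and $L=m^j$.

Let $\Pi$ be the space of real polynomials of degree less than $j$. A {\em window} is a $w\in\Pi$ with $w(1),\dots,w(j)\in\{1,\dots,m\}$. There are $L$ windows. By finite differences, $w(i)$ is an integer of size $O(m)$ for every color $i$. The $K$ pairs $(i,w(i))$ are the {\em bundles} of $w$. There are $O(m)$ bundles in all. We write $n_{i,y}$ for the number of windows having the bundle $(i,y)$.

Let $V$ be the space of functions on $\Pi$ spanned by $1$, $w\mapsto w(x)$ and $w\mapsto w(x)^2$, for $x\in\R$. Its dimension is $1+j+(2j-1)=3j$. We use three kinds of elements of $V$.
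\begin{itemize}
\item A {\em member} of the bundle $(i,y)$ is a copy of $\ell^2$, where $\ell=w(i)-y$. It has color $i$. (Squaring is the usual way to turn incidences into supporting hyperplanes; see Erickson \cite{eri}.)
\item The {\em shields}, which are given color 1, are the $jm$ functions
$$(w(r)-y)(w(r)-y-1)+\tfrac1{4j},\qquad (w(r)-1)(m-w(r))+\tfrac1{4j},$$
for integers $1\le r\le j$ and $1\le y<m$. They are positive at all windows.
\item The {\em blocker} of a window $v$ is $h_v=\sum_{r=1}^j(w(r)-v(r))^2-\frac12$. It is negative at $v$ and positive at all other windows.
\end{itemize}
If no shield is negative at $w\in\Pi$, then each of $w(1),\dots,w(j)$ is within $\frac1{2j}$ of $\{1,\dots,m\}$, and the blocker of the nearest window is negative at $w$. Hence
\begin{equation}\label{signs}
\begin{array}{l}
\mbox{at every $w\in\Pi$, some shield or blocker is negative,}\\
\mbox{and some blocker is positive.}
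\end{array}
\end{equation}

We form a family $G$ of exactly $L$ functions. Take all shields, and $\lfloor(1-\delta/5)n_{i,y}/K\rfloor$ members of each bundle $(i,y)$. This leaves $\delta L/5+O(m)$ places, which we fill with {\em extra} members spread evenly over the bundles. Every bundle then has $\Omega(m^{j-1})$ members.

Call a window {\em good} for a set $R$ of bundles if at least $k$ of its bundles are in $R$. Choose a bijection $\pi$ from $G$ to the windows such that
\begin{equation}\label{mix}
\begin{array}{l}
\mbox{if at least $\delta L/4$ windows are good for $R$, then $\pi$ sends at least}\\
\mbox{a fraction $\delta/8$ of the members of each bundle to good windows.}
\end{array}
\end{equation}
A random bijection will do. For a given $R$ and a given bundle, the hypergeometric tail bound gives failure probability $e^{-\Omega(m^{j-1})}$. There are only $2^{O(m)}$ choices, and $j\ge3$.

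\subsection{The base set}

For $g\in G$, consider the two vectors
$$X_g=(g,\,h_{\pi(g)}),\qquad Y_g=(h_{\pi(g)},\,g)$$
of $V\times V$, both with the color of $g$. Let $\lambda$ be the linear form that sums both components over all windows. It is positive on these vectors and on $o=(1,1)$. Scale them all into the hyperplane $\lambda=1$, which we identify with $\R^{6j-1}$.

Let $V_g$ be the span of $\ell$ and $\ell^2$ if $g=\ell^2$ is a member, and let $V_g=V$ if $g$ is a shield. Staying in $\lambda=1$, we move $X_g$ slightly within $V_g\times V$, and $Y_g$ within $V\times V_g$. If $b=6j$, we append one more coordinate, in which all points may move. We choose the positions by Lemma~2, and obtain a set $B$ of $2L$ points in $\R^b$.

Let $W$ consist of the windows and of the polynomials of $\Pi$ that interpolate $j$ bundles of distinct colors. This set is finite. We take the motion so small that all nonzero values of the components on $W$ keep their signs. Then (\ref{signs}) still holds on $W$.

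For $p=Y_g$, let $\varphi_p$ be the affine function that evaluates the first component at $\pi(g)$. It is negative at $p$. It vanishes at $X_{g'}$ for every member $g'$ of a bundle of $\pi(g)$. It is positive on the rest of $B$ and at $o$. For $p=X_g$, define $\varphi_p$ symmetrically.

\begin{stmt}{Lemma 3}
Every contact set of $B$ is covered by $2j-2$ colors and $b+1$ further points.
\end{stmt}

\begin{pf}
Let $\varphi$ be a test function nonnegative on $B$. By Lemma~2, it suffices to show that the points on whose whole flat $\varphi$ vanishes have at most $2j-2$ colors. Suppose, by symmetry, that some $X_g$ is such a point. Then $\alpha=0$, and $\varphi$ is a nonzero linear form $M$ in the first component alone. So all such points are of the form $X_{g'}$ with $g'$ a member.

Put $\mu=M(1)$, $e(x)=M(w\mapsto w(x))$ and $q(x)=M(w\mapsto w(x)^2)$. These determine $M$, and $e$, $q$ are polynomials of degrees at most $j-1$ and $2j-2$. If $M(\ell)=M(\ell^2)=0$ for the bundle $(i,y)$, then
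$$e(i)=\mu y,\qquad q(i)=\mu y^2.$$
Suppose this happens for $2j-1$ colors. If $\mu=0$, then $e=q=0$ and $M=0$, which is excluded. Otherwise $\mu q-e^2$ has $2j-1$ roots and is zero. Then $M$ is $\mu$ times the evaluation at $e/\mu\in W$. By (\ref{signs}), $\varphi$ takes both signs on $B$, a contradiction.
\end{pf}

\begin{stmt}{Lemma 4}
Let $T$ be a proper subset of $B$ with $|T|\ge0.9\,\delta|B|$. There are a point $p\in B\setminus T$ and $k$ colors such that $\varphi_p$ vanishes on $\Omega(m^{j-1})$ points of $T$ of each of these colors.
\end{stmt}

\begin{pf}
Call a bundle $X$-rich if $X_g\in T$ for at least a fraction $\delta/8$ of its members $g$. Define $Y$-rich likewise. We need a point $Y_g\notin T$ such that $\pi(g)$ is good for the $X$-rich bundles, or the same with $X$ and $Y$ exchanged.

By symmetry, $T$ contains at least $0.9\,\delta L$ points $X_g$. Let $R$ be the set of $X$-rich bundles. Discarding the shields, the extra members and the bundles outside $R$, we get
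$$\sum_{(i,y)\in R}n_{i,y}/K\ \ge\ \left(0.9-\tfrac15-\tfrac18\right)\delta L-O(m)\ \ge\ \delta L/2.$$
So a window has on average at least $\delta K/2$ bundles in $R$. As $k\le\delta K/4$, at least $\delta L/4$ windows are good for $R$.

If some bundle is not $Y$-rich, then by (\ref{mix}) it has a member $g$ with $Y_g\notin T$ and $\pi(g)$ good for $R$. If all bundles are $Y$-rich, any missing $X_g$ will do. If no $X_g$ is missing, all bundles are $X$-rich, and any missing $Y_g$ will do.
\end{pf}

\subsection{Bending the colors}

Consider the trigonometric moment curve
$$\Gamma(\theta)=(\cos\theta,\sin\theta,\dots,\cos k\theta,\sin k\theta)$$
in $\R^{2k}$. For each color $i$, put $\theta_i=2\pi i/K$ and define a planar arc
$$z_i(u)=\Gamma(\theta_i)+u\,\Gamma'(\theta_i)+\tfrac{u^2}2\,\Gamma''(\theta_i),\qquad |u|\le u_0.$$

\begin{stmt}{Lemma 5}
Let $u_0$ be small, let $I$ be a set of $k$ colors, and choose a point $z_i(u_i)$ for each $i\in I$. These points are affinely independent. There is a vector $\gamma$, continuous in the $u_i$, such that $1+\gamma\cdot z$ vanishes at these points and is positive on the rest of the $K$ arcs.
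\end{stmt}

\begin{pf}
Write $H=1+\gamma\cdot\Gamma$, and impose the $2k$ linear equations
$$H'(\theta_i)=-u_iH''(\theta_i),\qquad H(\theta_i)=\tfrac12u_i^2H''(\theta_i)\qquad(i\in I).$$
A trigonometric polynomial of degree at most $k$ with double zeros at these $\theta_i$ is a multiple of $\prod_{i\in I}(1-\cos(\theta-\theta_i))$, whose mean is positive. So for $u_i=0$ the system has a unique solution. It satisfies $H''(\theta_i)>0$ for $i\in I$ and $H(\theta_i)>0$ for $i\notin I$. All this persists for small $u_i$. On the arc of $i\in I$ we then have $1+\gamma\cdot z_i(u)=\frac12H''(\theta_i)(u-u_i)^2$. Independence holds because it holds for the points $\Gamma(\theta_i)$.
\end{pf}

We also need a simplex around the origin of $\R^{2k}$, chosen so that each of its vertices is costly to delete. The Fej\'er kernel
$$F(\theta)=1+2\sum_{l=1}^k\left(1-\tfrac l{k+1}\right)\cos l\theta$$
has double zeros at $2\pi l/(k+1)$, for $1\le l\le k$. For $0\le r\le2k$, write $F(\theta-\frac{2\pi r}{2k+1})=1+\gamma_r\cdot\Gamma(\theta)$. By the choice of $K$, $\gamma_r$ is the vector of Lemma~5 for some set $I_r$ of colors and $u_i=0$.

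The $\gamma_r$ span $\R^{2k}$ and sum to zero. Define $a_r$ by $\gamma_{r'}\cdot a_r=1$ for all $r'\ne r$. Then $\gamma_r\cdot a_r=-2k$, so the $a_r$ also span $\R^{2k}$ and sum to zero. They form a simplex with the origin in its interior. We take $u_0$ so small that
\begin{equation}\label{apex}
\gamma\cdot a_{r'}>0\quad\mbox{whenever $\gamma$ comes from $I=I_r$ and $r'\ne r$.}
\end{equation}

Give each $p\in B$ its own point $z(p)$ on the arc of its color, and let
$$S_\varepsilon=\{(p,\varepsilon z(p)):p\in B\}\ \cup\ \{(o,a_r):0\le r\le2k\}\ \subset\ \R^b\times\R^{2k}.$$
We call the first points {\em ordinary} and the others {\em apices}. There are $n=2L+2k+1$ points. We now make three successive choices, each small enough for Lemma~1.
\begin{enumerate}
\item Fix $\varepsilon>0$.
\item Move the ordinary points parallel to $\R^b$, according to Lemma~2. This gives a set $S'$.
\item Move all points into general position. This gives the set $S$.
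\end{enumerate}

\section{Analysis\label{analysis}}

\subsection{The whole set}

Let $\varphi=\alpha(|x|^2+|z|^2)+\beta\cdot x+\gamma\cdot z+c$ be a test function nonnegative on $S'$. If $\alpha$ and $\beta$ are zero, $\varphi$ vanishes at no ordinary point, because $\varepsilon z(p)$ is interior to the simplex of the $a_r$. Otherwise it vanishes at no more than $d+1$ ordinary points, by Lemma~2. The contact sets of $S'$ thus have bounded size, and by Lemma~1(a) it suffices to count them.

Each of them lies in a contact set of $S_0$. A test function nonnegative on $S_0$ has a nonzero restriction to $z=0$, since $\gamma\cdot z$ alone would be negative at some apex. Hence the ordinary points of a contact set of $S'$ lie in a contact set $Z$ of $B$. As $b\le6j$, there are $O(n^{3j})$ choices for $Z$.

Fix $Z$ and a cover of it given by Lemma~3. The ordinary points of $S'$ having one of its $2j-2$ colors lie in a flat of dimension at most
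$$b+3(2j-2)-1\ \le\ 12j-7,$$
because each arc is planar. They have $O(n^{6j-3})$ contact sets. The $b+1$ further points and the apices contribute a constant factor. Therefore $|\DT(S)|=O(n^{9j-3})$.

\subsection{The subsets}

Let $T$ be a proper subset of $S_\varepsilon$ with $|T|\ge\delta n$.

Suppose first that $T$ misses an ordinary point. Apply Lemma~4 to its ordinary points. Choose one zero of $\varphi_p$ in $T$ from each of the $k$ colors, which can be done in $\Omega(m^{(j-1)k})$ ways. Let $\gamma$ be the corresponding vector of Lemma~5. For small $\kappa>0$, the affine function
$$\varphi_p(x)+\kappa\,(\varepsilon+\gamma\cdot z)$$
is positive at the apices, since $\varphi_p(o)>0$. At an ordinary point other than $p$, both terms are nonnegative, and they vanish together exactly at the $k$ chosen points. These points span a face of $\conv T$.

Suppose now that $T$ contains all ordinary points and misses the apex $(o,a_r)$. Choose one point of each color of $I_r$. By Lemma~5 and (\ref{apex}), the function $\varepsilon+\gamma\cdot z$ shows that they span a face of $\conv T$.

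In both cases the faces survive in $S$, by Lemma~1(b). A facet has a bounded number of faces, so there are $\Omega(m^{(j-1)k})=\Omega(n^{(1-1/j)(D-3j)})$ facets. This proves Theorem~1.

\subsection{Linear size}

Take $S$ with $j=3$ and $\delta=\frac12$. A centerpoint of $S$ is interior to every $\conv(S\setminus\{p\})$. So some ball, of center $c$ and radius $\rho$, lies in all these hulls and avoids $S$. For $0\le i<n^{24}$, put $\rho_i=2^{-i}\rho$ and add a {\em shell} of $d+1$ points within distance $\rho_i$ of $c$, whose hull contains the ball of radius $\rho_i/2d$ around $c$. We keep general position. The number of points is $N=\Theta(n^{24})$.

Fix $h$ with $2^h\ge4d$. Consider an empty ball of radius $R$ passing through a point $x$ of shell $i\ge h$, with inward unit normal $e$ at $x$. Some point $y$ of shell $i-h$ has $e\cdot(y-x)\ge\rho_{i-h}/4d$. Emptiness gives $2R\,e\cdot(y-x)\le|y-x|^2$, so $R=O(\rho_i)$.

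Consequently there is a constant $h'$ such that a Delaunay simplex whose innermost shell is $i\ge h'$ has all its vertices in the shells $i-h',\dots,i$. There are $O(N)$ such simplices. All other simplices are Delaunay for $S$ together with $O(1)$ added points. One insertion multiplies the size by at most $d+2$, so these too number $O(N)$.

In any deletion order, let $p$ be the first point of $S$ to be deleted. The hull is then $\conv(S\setminus\{p\})$, and has $\Omega(n^{2(D-9)/3})$ facets. This proves the Corollary.

\section{Upper bound\label{upper}}

We prove Theorem~2. A set $F$ of $s$ points is a Delaunay face if and only if some function $|x|^2+\beta\cdot x+c$ vanishes on $F$ and is positive at the other points. If $F$ is not a face of $\DT(S)$, Helly's theorem in the space of $(\beta,c)$ gives $d+2$ points that already prevent this. So $F$ is a face of $\DT(S\setminus\{p\})$ for at most $d+2$ choices of $p$.

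On average, a deletion thus creates $O(n^{s-1})$ faces with $s$ vertices. By Markov's inequality, for half of the points $p$ the triangulation $\DT(S\setminus\{p\})$ has $O(n^{s-1})$ such faces in all. By the Kruskal--Katona theorem \cite{zie}, a complex with $M$ faces of $s$ vertices has $O(M^{D/s})$ faces of $D$ vertices.

Finally, we use the following standard consequence of the Dehn--Sommerville equations \cite{zie}:
\begin{equation}\label{ds}
\begin{array}{l}
\mbox{the number of facets of a simplicial $e$-polytope is at most}\\
\mbox{a constant times its number of faces with $\lfloor e/2\rfloor$ vertices.}
\end{array}
\end{equation}
A Delaunay triangulation, completed by a vertex at infinity, is the boundary of a simplicial $(d+1)$-polytope. This completion changes the face numbers by a constant factor, and Theorem~2 follows.

\section{Low dimensions\label{low}}

\subsection{Convex hulls in five dimensions}

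We use eight families of points. Each point of family $g$ hides a grid of edges between the families $g+1$ and $g+3$, with indices modulo 8. These triples form the M\"obius--Kantor configuration.

\paragraph{The points.}
Let $H$ be the six-dimensional subspace of $\R^8$ defined by $w_0+w_4=w_2+w_6$ and $w_1+w_5=w_3+w_7$. A vector with positive coordinate sum represents a point of $\R^5$. Let $E_g$ have ones in positions $g$ and $g+2$, and zeros elsewhere. The $E_g$ generate the cone of nonnegative vectors of $H$. Put $o=(1,\dots,1)$ and
$$v_g=E_{g+1}+E_{g+2}+E_{g+4},\qquad\mbox{so that }v_0=(0,1,1,1,2,0,1,0).$$
The coordinate $w_g$ vanishes on the {\em triple} $v_g,v_{g+1},v_{g+3}$, and equals 1 or 2 on the other five vectors. Two vectors lie in at most one common triple. A basis of the linear forms on $H$ that vanish on the triple $g$ is
$$w_g,\qquad P_g=(-1)^g(w_{g+2}-w_{g+3}),\qquad Q_g=(-1)^g(w_{g+1}-w_{g+6}).$$

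Let $t$ be a multiple of 200, and let $\Lambda$ be the set of points $(i+l/t,\ l+i/t)$ for integers $0\le i,l<t$. Let $R$ be large in terms of $t$, and let $\tau>0$ be small in terms of both. Error terms in $\tau$ may depend on $t$ and $R$. Family $g$ has, for each $(x,y)\in\Lambda$, the point
$$v_g+(-1)^g\tau\,(xE_{g+2}-yE_{g+4})+\tau^2\big((x^2+y^2-\tfrac23)E_g+x^2E_{g+7}+y^2E_{g+3}\big).$$
We add a constant number of guards:
\begin{enumerate}
\item[(i)] $E_g+R\tau\,o$, for each $g$;
\item[(ii)] $v+v'-\frac14v''+R\tau^2o$, for each triple $\{v,v',v''\}$ and each choice of $v''$;
\item[(iii)] $v_{g+1}+v_{g+3}-(1-\sqrt\tau)\,v_g=3E_{g+5}+\sqrt\tau\,v_g$, for each $g$.
\end{enumerate}
Thus $n=8t^2+O(1)$.

Consider a linear form
\begin{equation}\label{form}
\varphi=w_g-2\tau(\xi P_g+\eta Q_g)+\tau^2\psi,
\end{equation}
with $\xi$, $\eta$ and the form $\psi$ bounded as $\tau\to0$. Write the values of $\psi$ on $v_g,v_{g+1},v_{g+3}$ as $\xi^2+\eta^2+a$, $\xi^2+b$, $\eta^2+c$. By substitution, $\varphi/\tau^2$ has the following values, up to $O(\sqrt\tau)$:
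\begin{equation}\label{values}
\begin{array}{ll}
(x-\xi)^2+(y-\eta)^2-\frac23+a&\mbox{on family }g,\\
(x-\xi)^2+b&\mbox{on family }g+1,\\
(y-\eta)^2+c&\mbox{on family }g+3,\\
b+c-a&\mbox{on the guard (iii) of index }g.
\end{array}
\end{equation}

\paragraph{The hull is small.}
We show that only $O(t^3)$ pairs of points lie in a common proper face. By Lemma~1(a), whose proof preserves $\alpha=0$, a small perturbation into general position then has $O(t^3)$ edges. By (\ref{ds}) it has $O(t^3)$ facets.

Pairs containing a guard number $O(t^2)$. Take another pair, and suppose that it is supported by a form $\varphi$ for a sequence of values $\tau\to0$. The guards (i) allow us to normalize $\varphi(o)=1$, and give $\varphi(E_g)\ge-R\tau$. By Farkas' lemma, $\varphi=\sum\lambda_gw_g+O(\tau)$ with $\lambda_g\ge0$ and $\sum\lambda_g=1$. If $\varphi$ vanishes at a point of family $h$, then $\lambda_g=O(\tau)$ unless $v_h$ is in the triple $g$.

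Suppose the two points are in the same family. Passing to a limit, they both minimize over $\Lambda$ a function $\mu x^2+\nu y^2+{}$(linear), where $\mu,\nu\ge0$ are not both zero. Assume they differ by more than 2 in both coordinates. Round the midpoint of their indices up and down. This gives two points of $\Lambda$ with the same sum and a smaller total value, which is impossible. So there are $O(t^3)$ such pairs.

Suppose they are in different families. Then $\varphi=w_g+O(\tau)$ for a triple $g$ containing both. It follows that $\varphi=O(\tau^2)$ on two vectors of this triple. On the third, $\varphi$ is at most $O(\tau^2)$ by a guard (ii), and at least $-O(\tau^2)$ because it is nonnegative on that family. After rescaling, $\varphi$ has the form (\ref{form}), and we pass to a limit in (\ref{values}). A zero in family $g$, $g+1$ or $g+3$ minimizes the distance to $(\xi,\eta)$, $|x-\xi|$ or $|y-\eta|$ respectively.

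If $(\xi,\eta)\notin[2,t-2]^2$, one of the two points is within distance $O(1)$ of the boundary of $[0,t]^2$. There are $O(t^3)$ such pairs. Otherwise some point of $\Lambda$ is within squared distance $0.6$ of $(\xi,\eta)$. A pair meeting family $g$ then agrees within 2 in one coordinate, which again leaves $O(t^3)$ pairs. A pair from the families $g+1$ and $g+3$ would give $b,c\le0$. The guard would give $a\le0$, and $\varphi$ would be negative on family $g$.

\paragraph{Every order is costly.}
The $x$-coordinates in $\Lambda$ are $t^2$ consecutive multiples of $1/t$. Cut $\Lambda$ into {\em $x$-groups} of $t/20$ consecutive points, and likewise into {\em $y$-groups}. An $x$-group and a $y$-group share at most one point.

Let $p$ be in family $g$. Let $p'$ in family $g+1$ have the same $x$-group as $p$, and let $p''$ in family $g+3$ have the same $y$-group. We claim that $p'p''$ is an edge once $p$ is deleted. In (\ref{form}), take for $\xi$ the $x$-coordinate of $p'$, for $\eta$ the $y$-coordinate of $p''$, and $a=-0.01$. Take $b,c=O(\tau)$ so that $\varphi$ vanishes at $p'$ and $p''$.

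All points of $\Lambda$ except that of $p$ are at distance at least $0.9$ from $(\xi,\eta)$. By (\ref{values}), $\varphi$ is positive on the remaining points of the three families and on the guard (iii) of index $g$. On all other points the term $w_g$ dominates, by the choice of $R$ and $\tau$. This proves the claim, which survives the perturbation by Lemma~1(b).

Fix a deletion order. Call a group {\em depleted} once it has lost more than half of its points in some family. Call a deletion {\em costly} if neither group of the point is depleted just before it. A costly deletion exposes at least $(t/40)^2$ edges as above, and different deletions expose different such edges.

Consider one of the first $t/100$ groups to be depleted. In some family it lost more than $t/40$ points up to that moment. These lie in distinct groups of the other kind, fewer than $t/100$ of which were depleted. So at least $t/100$ of these deletions were costly. Each deletion is counted at most twice, and thus $\Omega(t^2)$ deletions are costly. The order creates $\Omega(t^4)$ edges, hence $\Omega(t^4)$ facets. This proves Theorem~3.

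\subsection{Delaunay triangulations in three dimensions}

Let $m$ be a large power of two and $\omega=e^{2\pi i/m}$. Let $\varepsilon$ be much smaller than $m^{-2}$, and $c=\sqrt{1-\varepsilon^2}$. On the unit sphere of $\mathbb C^2$, take the $n=2m^2+2m$ points
$$A_{u,v}=(c\,\omega^u,\varepsilon\omega^v),\quad B_{u,v}=(\varepsilon\omega^u,c\,\omega^v),\quad A_u=(\omega^u,0),\quad B_v=(0,\omega^v),$$
with indices modulo $m$. Project them stereographically to $\R^3$ from the pole $(e^{i\pi/m},0)$, and perturb them into general position. Before the perturbation, contact sets correspond to faces of the hull in $\mathbb C^2$. A face whose supporting hyperplane has the pole strictly on the side of the points gives an empty sphere.

Consider a nonzero linear form $\langle\xi,z\rangle+\langle\eta,z'\rangle$ on $\mathbb C^2$. If $\xi$ or $\eta$ is zero, it is maximized by one or two consecutive points $B_v$ or $A_u$. Otherwise its maximizers are among the twelve points with indices in $\{u,u+1\}$ and $\{v,v+1\}$, for some $u$ and $v$. By Lemma~1(a) there are $O(m^2)$ tetrahedra.

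Call $\{A_{u,v}\}_v$ the {\em row} $u$, and $\{B_{u,v}\}_u$ the {\em column} $v$. At some stage of a deletion order, suppose that column $v$ is not empty. Suppose also that, among the remaining points $A_{u,x}$ of row $u$, the index $x$ is strictly nearest to $v$ and at cyclic distance at most $m/8$. We claim that $A_{u,x}$ then has a Delaunay edge to column $v$ or to $B_v$.

Take $\xi=\lambda\omega^u$ and $\eta=\omega^v$. For some $\lambda=1+O(\varepsilon)$, the point $A_{u,x}$ ties with the best remaining point among column $v$ and $B_v$. It beats the rest of its row. It beats $A_u$ by at least $\varepsilon/\sqrt2-O(\varepsilon^2)$. It beats the pole, and all points with other indices, by $\Omega(m^{-2})$. Any edge of this face at $A_{u,x}$ proves the claim, by Lemma~1(b).

Stop the deletions as soon as $\lceil m/100\rceil$ rows or $\lceil m/100\rceil$ columns are empty. Say these are rows, the other case being symmetric. Fix one of them, $u$, and a power of two $s\le m/16$. Cut the indices into blocks of length $8s$.

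In each block, let $A_{u,x}$ be the last point deleted. The block extends at least $4s$ positions on one side of $x$. Just before this deletion, $x$ is strictly nearest to the $s$ indices $v$ on that side at distance $s,\dots,2s-1$. Over all blocks we get $m/8$ pairs $(x,v)$ with distinct $v$, and at most $m/100$ of these columns are empty.

Different values of $s$ give different pairs, and different triples $(u,x,v)$ give different edges. The order therefore creates $\Omega(m^2\log m)$ edges, and $\Omega(n\log n)$ tetrahedra. This proves Theorem~4.

\section{Conclusion}

Shelling deletes a vertex at nearly the cost of the change it causes, but no choice of vertex can keep that change small. In high dimension, a set with a small Delaunay triangulation may have no large proper subset with the same property. An output-sensitive construction must then avoid triangulating such subsets completely.

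We have not determined whether the gap is polynomial for Delaunay triangulations in dimensions 3 to 90, or for convex hulls in dimension 4. Our bounds count simplices, so they also leave open whether the time $O(f\log f)$ for one deletion can be reduced to $O(f)$.

\end{document}
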